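\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\proof{\medskip\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill$\Box$\medskip}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\e{{\rm e}}
\def\Z{{\cal Z}}
\def\ve{\varepsilon}
\def\Re{{\rm Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Block sizes of coalescent processes in small time:}
\vskip 2mm
\centerline{\LARGE\bf The general case}
\vskip 12mm

\noindent{\bf Summary. }{\small
Consider any $\Lambda$-coalescent that comes down from infinity, and let
$\Psi$ be the associated branching mechanism. We compare the point measure of
the block sizes at time $t$ with the L\'evy measure $\lambda_t$ of the
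continuous-state branching process with mechanism $\Psi$. Their Kolmogorov
distance, divided by the mass of $\lambda_t$, tends to $0$ almost surely as
$t\to0$. Its expectation is at most $C/\Psi^{-1}(1/t)$, where $C$ does not
depend on $\Lambda$. This is the exact order under a doubling condition, which
holds in particular when $\Psi$ is regularly varying with index in $]1,2]$.
Convergence was previously known in probability under a regular variation
assumption, and almost surely for the beta and Kingman coalescents. We also
prove a uniform law of large numbers for Laplace functionals, valid for every
finite measure $\Lambda$.}

\vskip 3mm
\noindent{\bf Key words.} {\small Coalescence, coming down from infinity,
continuous-state branching process, empirical measure, rate of convergence.}

\vskip 3mm
\noindent{\bf A.M.S. Classification.} {\tt 60 J 90, 60 J 80, 60 F 15.}

\section{Introduction}

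The $\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa} are Markov
processes of partitions of $\mathbb N$, indexed by a finite measure $\Lambda$
on $[0,1]$. Their behavior in small time is governed by the function
$$\Psi(q)=\int_{[0,1]}(\e^{-qr}-1+qr)\,r^{-2}\Lambda(dr),$$
where the integrand is $q^2/2$ at $r=0$. For instance, when
$\Lambda(\{1\})=0$, the number $N_t$ of blocks is finite for all $t>0$ if and
only if $1/\Psi$ is integrable at infinity \cite{Sch,BLG}. One then says that
the coalescent comes down from infinity. In that case, the sizes of the
families at time $t$ in a continuous-state branching process with mechanism
$\Psi$ and unit initial mass form a Poisson measure, whose intensity
$\lambda_t$ has a finite mass $v(t)$. We ask how close $\lambda_t$ is to the
point measure $\mu_t$ of the asymptotic frequencies, or sizes, of the blocks of
the coalescent. The quantity of interest is
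$$D_t=\frac1{v(t)}\,\sup_{x\geq0}
\big|\mu_t(]x,\infty[)-\lambda_t(]x,\infty[)\big|.$$

Bertoin and Le Gall (\cite{BLG}, Theorem 4) treated the case where
$\Lambda(dr)=r^2\nu(dr)$ and $\nu([r,1])$ is regularly varying at $0$ with
index $-\gamma$, $1<\gamma<2$. Their result amounts to the convergence of $D_t$
to $0$ in probability. Almost sure convergence was proved for the beta
coalescents by Berestycki, Berestycki and Schweinsberg (\cite{BBS}, Theorem
1.4), and is classical for the Kingman coalescent. The proofs in
\cite{BLG,BBS} rely on a stable branching process, which appears either as a
scaling limit or through an exact time change. A hydrodynamic limit for the
block sizes of beta coalescents started from finitely many blocks is given by
Miller and Pitters \cite{MiP}.

Much more is known about the total number of blocks. Berestycki, Berestycki and
Limic \cite{BBL} showed that $N_t/v(t)\to1$ a.s.\ whenever the coalescent comes
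down from infinity; see also the coupling in \cite{BBL2}. Limic and Talarczyk
\cite{LT,LT2} found that the fluctuations of $N_t/v(t)$ have order
$t^{1/\gamma}$ when $\Lambda$ has a density equivalent to $cr^{1-\gamma}$ at
$0$, and order $t^{1/2}$ when $\Lambda(\{0\})>0$.

We prove that $D_t\to0$ almost surely for {\it every} $\Lambda$-coalescent that
comes down from infinity (Theorem \ref{as}). This contains the laws of large
numbers just quoted from \cite{BLG,BBS} and the almost sure result of
\cite{BBL}. It also gives limit laws in the boundary cases $\gamma=1$ and
$\gamma=2$, which were left aside in \cite{BLG}. We then establish the
non-asymptotic bound
$$\E[D_t]\leq \frac{C}{\Psi^{-1}(1/t)}\,,\qquad 0<t\leq \frac1{\Psi(1)},$$
with an absolute constant $C$ (Theorem \ref{rate}). Thus, in the settings of
\cite{LT,LT2}, the whole distribution function is approximated at the same rate
as its total mass, with no logarithmic loss. Theorem \ref{lower} provides the
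matching lower bound under a doubling condition. We do not determine the exact
order of $\E[D_t]$ when this condition fails.

Our starting point is the fact, used in Proposition 3 of \cite{BLG}, that the
Laplace transform turns the coagulation equation for $\lambda_t$ into the
scalar equation $u'=-\Psi(u)$. The Laplace functional of $\mu_t$ solves the
same equation with a noise. For real arguments, we control this noise by
adapting the martingale method of \cite{BBL}, the new point being uniformity in
the argument. The rate of convergence requires complex arguments, a device used
by Menon and Pego \cite{MP} for deterministic coagulation equations, together
with a regularity estimate for branching processes that holds uniformly in
$\Psi$.

This estimate is proved in Section 2. Section 3 deals with Laplace functionals
of arbitrary $\Lambda$-coalescents. The almost sure limit theorem is derived in
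Section 4, and Section 5 concerns its rate.

\medskip
\noindent{\bf Notation.} For a finite signed measure $\mu$ on $[0,\infty[$,
we write $\langle\mu,f\rangle=\int f\,d\mu$ and
$\overline\mu(x)=\mu(]x,\infty[)$, and $\|\mu\|$ is the total variation norm.
Unless otherwise stated, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$
are absolute, except that they may depend on the exponent $p$ of a moment. We
assume that $\Lambda\neq0$ and set $\nu(dr)=r^{-2}\Lambda(dr)$ on $]0,1]$. We
often use Rosenthal's inequality (see \cite{Bu}): For a martingale $M$ started
from $0$ and $p\geq2$,
$$\E\Big[\sup_s|M_s|^p\Big]\lesssim
\E\big[\langle M\rangle_\infty^{p/2}\big]+\E\Big[\sum_s|\Delta M_s|^p\Big].$$

\section{L\'evy measures of branching processes}

Set $\psi(w)=\e^{-w}-1+w$ and $\phi(z)=\Psi(z)/z$. On $]0,\infty[$, the
function $\phi$ is increasing, $\Psi(q)/q^2$ is nonincreasing, and
\begin{equation}\label{psi}
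\Psi(q)\asymp q^2\int\Big(1\wedge\frac1{qr}\Big)\Lambda(dr).
\end{equation}
Let $u_t(q)$ be the solution of $\partial_tu_t(q)=-\Psi(u_t(q))$ with
$u_0(q)=q$. Except in Section 3, we work under the following hypothesis.

\medskip
\noindent{\bf Assumption} (E) {\it The integral
$G(q)=\int_q^\infty dz/\Psi(z)$ is finite for $q>0$.}
\medskip

Then $G$ is a decreasing bijection of $]0,\infty[$, with inverse $v$, and
\begin{equation}\label{ut}
u_t(q)=v(t+G(q))=\int_{]0,\infty[}(1-\e^{-qx})\,\lambda_t(dx),\qquad t>0,
\end{equation}
where $\lambda_t$ has mass $v(t)$ and $\int x\lambda_t(dx)=1$ (see Sections 2
and 4 of \cite{BLG}). The integral extends $u_t$ to a $C^1$ map from the closed
right half-plane into itself, with $|u_t(z)|\leq|z|$. By analytic continuation,
$\Psi(z)u_t'(z)=\Psi(u_t(z))$.

\begin{lemma}\label{complex}
For $z\neq0$ with $\Re z\geq0$, and $t\geq0$,
$$|\Psi(z)|\asymp\Psi(|z|),\qquad |z\Psi'(z)|\lesssim\Psi(|z|),\qquad
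|u_t(z)|\asymp u_t(|z|).$$
\end{lemma}

\proof By conjugation we may take $z$ in the closed first quadrant. For
$w\neq0$ in this quadrant, $\psi(w)/w=\int_0^1(1-\e^{-wy})dy$ has a positive
real part. Its imaginary part is nonnegative, being the sine transform of a
nonnegative nonincreasing function. Its modulus is comparable to $|w|\wedge1$,
in view of its behavior at $0$ and at $\infty$. All the values integrated in
the definition of $\phi(z)$ thus lie in one quadrant, and the first estimate
follows from (\ref{psi}). The second one follows from
$|\psi'(w)|\leq|w|\wedge2$. Finally, if $\Re z>0$,
$$\Big|\frac{zu_t'(z)}{u_t(z)}\Big|\lesssim
\frac{\phi(|u_t(z)|)}{\phi(|z|)}\leq1.$$
Integrating $u_t'/u_t$ along the circular arc from $|z|$ to $z$ gives the third
estimate, which extends to $\Re z=0$ by continuity. \QED

In particular $G$ extends holomorphically to $\{\Re z>0\}$, where $G'=-1/\Psi$
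and $G(u_t(z))=G(z)+t$. Now fix $t>0$, and set for $0\leq s\leq t$
$$H_s(z)=u_{t-s}'(u_s(z))=\frac{\Psi(u_t(z))}{\Psi(u_s(z))}.$$
This is a completely monotone function composed with a Bernstein function,
hence the Laplace transform of a probability measure $\kappa_s$ on
$[0,\infty[$. It describes how a perturbation at time $s$ is felt at time $t$.
Since $H_s'/H_s=(\Psi'(u_t)-\Psi'(u_s))/\Psi$, Lemma \ref{complex} gives
\begin{equation}\label{H}
|H_s(z)|+|zH_s'(z)|\lesssim H_s(|z|)\leq\frac{u_t(|z|)}{u_s(|z|)}.
\end{equation}

\begin{proposition}\label{smooth}
Set $\omega_s(x)=\|\kappa_s*\delta_x-\kappa_s\|$. Then
$\langle\lambda_s,\omega_s\rangle\lesssim v(t)$ for $0<s\leq t$. Moreover
$\lambda_t(dx)\lesssim v(t)\,dx/x$.
\end{proposition}

\proof We first show that
\begin{equation}\label{omega}
\omega_s(x)\lesssim x\int_0^{1/x}H_s(q)\,dq.
\end{equation}
Put $a=1/x$. The Fourier transform of $\kappa_s-\kappa_s*\delta_x$ is the sum
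of $(1-\e^{-i\theta x})H_s(a+i\theta)$, which is the transform of a measure of
norm at most $2H_s(a)$, and of
$$F(\theta)=(1-\e^{-i\theta x})\,(H_s(i\theta)-H_s(a+i\theta)).$$
Using a smooth dyadic partition of unity, write $F=\sum_RF_R$, where $R$ runs
over $\{2^ja,\,j\in\mathbb Z\}$ and $F_R$ is supported in
$\{R\leq|\theta|\leq4R\}$. By (\ref{H}) and the monotonicity of $H_s$ on
$\R_+$,
$$\begin{array}{lll}
|F_R|\lesssim (R/a)H_s(R),\quad&|F_R'|\lesssim H_s(R)/a,\quad&\hbox{if }R\leq a,\\
|F_R|\lesssim (a/R)H_s(R),&|F_R'|\lesssim H_s(R)/R,&\hbox{if }R>a.
\end{array}$$
By the Carlson--Beurling inequality, $F_R$ is the Fourier transform of a
function with $L^1$ norm $\lesssim(\|F_R\|_2\|F_R'\|_2)^{1/2}$. This is
$\lesssim(R/a)H_s(R)$ in the first case and $\lesssim(a/R)^{1/2}H_s(a)$ in the
second one. Summing over $R$ yields (\ref{omega}).

Since $\int_{]0,1/q]}x\lambda_s(dx)\leq\e\,u_s'(q)$ and $H_su_s'=u_t'$, we
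deduce from Fubini's theorem that
$\langle\lambda_s,\omega_s\rangle\lesssim\int_0^\infty u_t'(q)dq=v(t)$.
Finally $\kappa_0(dy)=y\lambda_t(dy)$, and by (\ref{omega}),
$\kappa_0(]y,y+x])\leq\omega_0(x)\lesssim x\,v(t)$ for all $x,y>0$. \QED

\section{Laplace functionals of coalescents and their limits}

In this section $\Lambda$ is arbitrary. The coalescent starts from the
partition into singletons, and is built from a Poisson measure $\cal N$ on
$\R_+\times]0,1]$ with intensity $ds\,\nu(dr)$, as in \cite{Pi}. At an atom
$(s,r)$, each block is selected independently with probability $r$ and the
selected blocks merge. In addition, each pair of blocks merges at rate
$\Lambda(\{0\})$, and we assign the value $r=0$ to these mergers. We write
$\widetilde{\cal N}$ for the compensated measure. Let $(x_i(t),i\geq1)$ be the
ranked block sizes, in their c\`adl\`ag version, and set
$$X_t(z)=z\Big(1-\sum_ix_i(t)\Big)+\sum_i(1-\e^{-zx_i(t)}),\qquad\Re z>0.$$

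We first examine one merger. Consider finitely many blocks with sizes $x_i$.
Put $f_i=1-\e^{-zx_i}$, $X=\sum f_i$ and $A=\sum|f_i|$, and note that
$A\lesssim\sum(1-\e^{-|z|x_i})$. When the blocks of a set $B$ merge, $X$
decreases by
$$J=J(z)=\sum_{i\in B}f_i-U,\qquad\hbox{where }U=1-\prod_{i\in B}(1-f_i).$$
We have $|U|\leq2\wedge\sum_B|f_i|$, and
\begin{equation}\label{add}
\hbox{adding a block of size $y$ to $B$ changes $J$ into $J+(1-\e^{-zy})U$.}
\end{equation}
Write $\E_r$ for the expectation when each block belongs to $B$ independently
with probability $r$. If $F$ is a function of $B$ that vanishes when $\#B\leq1$,
the sum of the values of $F$ over the mergers is compensated at rate
$\int r^{-2}\E_r[F]\,\Lambda(dr)$. Here and below, the value of such an
integrand at $r=0$ is its limit as $r\to0$.

\begin{lemma}\label{merger}
For $0<r\leq1$ and $p\geq2$,
$$|\E_r[J]-\psi(rX)|\leq r^2A,\qquad
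\E_r|J|^p\lesssim(rA)^2+(rA)^p,\qquad
\E_r|J-rX|^p\lesssim1+(rA)^{p/2}.$$
\end{lemma}

\proof We have $\E_r[J]-\psi(rX)=\prod(1-rf_i)-\prod\e^{-rf_i}$. All factors
have modulus at most $1$, and $|1-rf_i-\e^{-rf_i}|\leq r^2|f_i|$, whence the
first bound. Let $S=\sum_B|f_i|$. Applying (\ref{add}) repeatedly, starting
from the block with the largest $|f_i|$, we get
\begin{equation}\label{pairs}
|J|^2\leq4\Big(S-\max_B|f_i|\Big)^2\leq4\sum_{i,j\in B,\,i\neq j}|f_i||f_j|.
\end{equation}
As $|J|\leq2S$, it follows that
$\E_r|J|^p\lesssim(rA)^2\,\E_r(S+4)^{p-2}\lesssim(rA)^2(1+rA)^{p-2}$. The last
bound comes from $|U|\leq2$ and Rosenthal's inequality for $\sum_Bf_i-rX$. \QED

\begin{theorem}\label{laplace}
For every finite measure $\Lambda$, almost surely,
$$\lim_{t\to0}\ \sup_{q>0}\Big|\frac{X_t(q)}{u_t(q)}-1\Big|=0.$$
\end{theorem}

\proof In this proof the constants may depend on $\Lambda$. The idea is to
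subtract a noise common to all values of $q$, namely the martingale
$\xi_s=\int_{[0,s]\times]0,1]}r\,d\widetilde{\cal N}$. Fix a small $\ve>0$ and
set
$$T=\inf\{s:s+|\xi_s|+[\xi]_s^{1/2}>\ve\},$$
so that $T>0$ a.s. We claim that there is a constant $K$, independent of $\ve$,
such that for all $q>0$ and $y\geq1$,
\begin{equation}\label{claim}
\P\Big[\exists\,s\in]0,T[\,:\ u_s(q)>y\hbox{ and }
\Big|\log\frac{X_s(q)}{u_s(q)}\Big|>K\ve\Big]\lesssim\ve^{-4}y^{-2}.
\end{equation}

Restrict the coalescent to $\{1,\ldots,n\}$ and give mass $1/n$ to each
integer. The corresponding functional converges a.s.\ to $X_s(q)$ for each
rational $s$. By Fatou's lemma and right-continuity, it suffices to prove
(\ref{claim}) for this functional, denoted by $X_s$, when $n$ is so large that
$|\log(X_0/q)|\leq\ve$. Write $u_s=u_s(q)$ and $Z_s=\log(X_s/u_s)$. By Lemma
\ref{merger}, with $A=X$,
$$Y_s:=\sum_{a\leq s}\frac{\Delta X_a}{X_{a-}}
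=-\int_0^s\phi(X_a)\,da+O(s)-\xi_s+W_s,$$
where $W$ is a purely discontinuous martingale with jumps $r-J/X_{s-}$. The
same lemma gives
$$\E_r(r-J/X)^2\lesssim r^2\wedge(r/X),\qquad\E_r(r-J/X)^4\lesssim r^2/X^2.$$
Let $S$ be the first time at which $s=1$, $u_s\leq y$ or $|Z_s|>1$. By
(\ref{psi}),
$$\langle W\rangle_S\lesssim\int_0^S\frac{\Psi(u_s)}{u_s^2}\,ds\leq\frac1y,
\qquad\E\sum_{s\leq S}(\Delta W_s)^4\lesssim\frac1{y^2}.$$
Hence $\sup_{s\leq S}|W_s|+[W]_S^{1/2}\leq\ve$ outside an event of probability
$O(\ve^{-4}y^{-2})$. When this bound holds, for $s\leq S$ with $s<T$, we have
$[Y]_s\leq4\ve^2$ and therefore
$$Z_s+\int_0^s(\phi(X_a)-\phi(u_a))\,da=O(\ve).$$
The integrand has the sign of $Z_a$. Starting from the last change of sign of
$Z$ before $s$, we get $|Z_s|\leq K\ve$ (this is Lemma 10 of \cite{BBL}). If
$K\ve<1$, the third condition defining $S$ cannot be the one that stops the
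process before $T$, and (\ref{claim}) follows. When (E) holds, (\ref{claim})
extends to $q=\infty$ by Fatou's lemma.

We now discretize $q$. Set $I(q)=\int_y^qdz/\Psi(z)$ and $b=\ve/\phi(8y)$. Let
$Q_y$ be the set of all $q\geq y$ such that $I(q)$ is a multiple of $b$ not
exceeding $1+I(8y)$, together with $\infty$ if (E) holds. Since
$\phi(8y)\leq8\phi(y)\lesssim y$, this set has $O(y/\ve)$ elements. Suppose
that $0<s\leq1$ and $u_s(q)\in[2y,4y]$. As $I(u_s(q))=I(q)-s$, there are
$q'\leq q\leq q''$ with $q',q''\in Q_y$ and
$$y<u_s(q')\leq u_s(q'')\leq8y,\qquad u_s(q'')\leq\e^{\ve}u_s(q').$$
Sum (\ref{claim}) over $q\in Q_y$ and $y=2^k$, $k\geq0$. By the Borel--Cantelli
lemma and monotonicity in $q$, there is a.s.\ a finite $y_0$ such that
$|\log(X_s(q)/u_s(q))|\leq(K+1)\ve$ whenever $s<T$ and $u_s(q)\geq y_0$.

For $s$ small enough, $u_s(2y_0)\geq2y_0\e^{-\ve}\geq y_0$, so this covers all
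$q\geq2y_0$. For $q<2y_0$, concavity then shows that $X_s(q)/q$ and $u_s(q)/q$
both lie in $[\e^{-(K+2)\ve},1]$. It remains to let $\ve\to0$. \QED

\section{Small time behavior of block sizes}

Assumption (E) is again in force. For every $t>0$, there are then finitely many
blocks and their sizes add up to $1$, so that
$X_t(z)=\int(1-\e^{-zx})\mu_t(dx)$.

\begin{theorem}\label{as}
Under Assumption {\rm(E)}, $D_t\to0$ almost surely as $t\to0$.
\end{theorem}

\proof By Theorem \ref{laplace}, $|X_t(q)-u_t(q)|/v(t)\to0$ uniformly in
$q\in]0,\infty]$, a.s. In particular $N_t/v(t)\to1$, and
\begin{equation}\label{test}
\frac1{v(t)}\sup_{x>0}\Big|\int g(y/x)\,(\mu_t-\lambda_t)(dy)\Big|
\longrightarrow0
\end{equation}
when $g(y)$ is a polynomial in $\e^{-y}$. The Weierstrass theorem extends
(\ref{test}) to the function
\begin{equation}\label{ramp}
g(y)=1\wedge\frac{(y-1)^+}{h},\qquad 0<h\leq1.
\end{equation}
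Now $g(y/x)\leq{\bf1}_{\{y>x\}}\leq g((1+h)y/x)$, and by Proposition
\ref{smooth} the $\lambda_t$-integrals of the two bounds differ by $O(hv(t))$.
Thus $\limsup D_t\lesssim h$, and $h$ is arbitrary. \QED

Limit laws for the block sizes are now a deterministic matter. The two laws
below are those found by Slack \cite{Sl} and by Nagaev and Wachtel \cite{NW}
for critical Galton--Watson processes.

\begin{corollary}\label{rv}
Suppose that {\rm(E)} holds and that $\Psi$ is regularly varying at infinity
with index $\gamma\in[1,2]$. The following limits hold a.s.\ as $t\to0$.
\begin{description}
\item{\rm(i)} If $\gamma>1$, and $\pi_\gamma$ is the probability measure with
$\int(1-\e^{-qx})\pi_\gamma(dx)=(1+q^{1-\gamma})^{1/(1-\gamma)}$,
$$\sup_{x\geq0}\Big|\frac{\overline\mu_t(x/v(t))}{v(t)}
-\overline\pi_\gamma(x)\Big|\longrightarrow0.$$
\item{\rm(ii)} If $\gamma=1$,
$$\sup_{x>0}\Big|\frac{\overline\mu_t(x)}{v(t)}
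-\exp\big(-\phi(v(t))\,G(1/x)\big)\Big|\longrightarrow0.$$
\end{description}
\end{corollary}

\proof We may replace $\mu_t$ by $\lambda_t$. Write $v=v(t)$. By Karamata's
theorem, $G$ is regularly varying with index $1-\gamma$. If $\gamma>1$, then
$G(qv)\sim q^{1-\gamma}t$, and (\ref{ut}) gives
$u_t(qv)/v\to(1+q^{1-\gamma})^{1/(1-\gamma)}$. The limit law has no atoms by
Proposition \ref{smooth}, and (i) follows.

If $\gamma=1$, then $G(v\e^{-a})-t\sim a/\phi(v)$ for each $a>0$. Hence
$u_t(q)/v\to\e^{-a}$ whenever $q=q(t)$ satisfies $\phi(v)G(q)\to a$. Define
$x=x(t)$ by $\phi(v)G(1/x)=a$. Then $x\to0$, and since $G$ is slowly varying,
the preceding limit applies to $q=c/x$ for any fixed $c>0$. The inequalities
$$u_t(1/(cx))-v/c\leq\overline\lambda_t(x)\leq u_t(c/x)+v\e^{-c},$$
with $c$ large, show that $\overline\lambda_t(x)/v\to\e^{-a}$. By monotonicity,
the convergence is uniform in $a$. \QED

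\noindent{\bf Remark.} Under the hypothesis of Theorem 4 in \cite{BLG},
$\Psi(q)\sim\frac{\Gamma(2-\gamma)}{\gamma-1}\nu([1/q,1])$. For
$t=(\ve\nu([\ve,1]))^{-1}$ we get $\ve v(t)\to\Gamma(2-\gamma)^{1/(1-\gamma)}$,
so (i) gives that theorem with almost sure convergence. The case $\gamma=2$
includes every $\Lambda$ with an atom at $0$.

\section{The rate of convergence}

Set $\rho(t)=1/\Psi^{-1}(1/t)$, so that $\rho(t)\leq1$ exactly when
$t\leq1/\Psi(1)$.

\subsection{A universal upper bound}

\begin{theorem}\label{rate}
There is an absolute constant $C$ such that, for every $\Lambda$ satisfying
{\rm(E)} and every $t\in]0,1/\Psi(1)]$,
$$\E[D_t]\leq C\rho(t).$$
\end{theorem}

\proof Fix $t$, and write $v=v(t)$ and $\rho=\rho(t)$. By (\ref{psi}),
\begin{equation}\label{rho}
t\int\Big(1\wedge\frac\rho r\Big)\Lambda(dr)\asymp\rho^2.
\end{equation}
In particular $t\Lambda([0,\rho])\lesssim\rho^2$,
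$t\Lambda([0,1])\lesssim\rho$, and
$t\int_{]a,1]}r\nu(dr)\lesssim\rho^2/a$ for $a\leq\rho$. Also
$\Psi(q)\leq(q\rho)^2/t$ for $q\geq1/\rho$, so that $G(\rho^{-2})\geq t$, that
is
\begin{equation}\label{v}
v\geq\rho^{-2}.
\end{equation}

It is enough to prove that $\E[D_t\wedge1]\lesssim\rho$. Indeed, let
$c=\Lambda([0,1])$ and let $n(s)$ be the mean number of blocks in a coalescent
started from finitely many blocks. Since $(1-r)^b\geq\e^{-rb}-r^2b$, Jensen's
inequality gives $n'\leq-\Psi(n)+cn$. Then $y(s)=\e^{-cs}n(s)$ satisfies
$y'\leq-\Psi(y)$, and we get $\E[N_t]\leq\e^{ct}v\leq(1+O(\rho))v$. On the
other hand, $(1-N_t/v)^+\leq D_t\leq1\vee(N_t/v)$, whence
$D_t\leq2(D_t\wedge1)+N_t/v-1$.

\medskip
\noindent{\it Large and small mergers.} Put $r_0=\rho^{21/20}$. Atoms of
$\cal N$ and mergers in $[0,t]$ are called large if $r>r_0$, and small
otherwise. Let $\cal G$ be the $\sigma$-field generated by the large atoms
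$(s,r)$, and write $\P',\E'$ for probability and expectation given $\cal G$.
Our small parameter is the $\cal G$-measurable variable
$$\ve=\rho^{19/20}+t\int_{]r_0,1]}r\,\nu(dr)
+\int_{[0,t]\times]r_0,1]}r\,d{\cal N}.$$
If $V$ is the contribution of the atoms with $r>\rho$ to the last integral,
(\ref{rho}) gives
\begin{equation}\label{eps}
\E[(\ve-V)^2]\lesssim\rho^{19/10},\qquad\E[V]\lesssim\rho,\qquad
\E[V^2]\lesssim t\Lambda([0,1])+\rho^2\lesssim\rho.
\end{equation}
Thus $\E[\ve^{11/10}]\lesssim\rho$. So we may discard the event
$\{\ve>\ve_0\}$, where $\ve_0$ is a small absolute constant. All statements
under $\P'$ will be made on $\{\ve\leq\ve_0\}$. Note that every merger in
$[0,t]$ has $r\leq\ve$, and that $r_0v\geq1/\ve$ by (\ref{v}).

\medskip
\noindent{\it Test functions.} Let $m=\lceil\ve^{-11/10}\rceil$ and
$\ell=\log m$. Choose $y_1>\cdots>y_{m-1}$ with
$\overline\lambda_t(y_j)=jv/m$, and any $y_m\in]0,y_{m-1}[$. No estimate will
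depend on $y_m$. Let $g$ be given by (\ref{ramp}) with $h=1/m$, and set
$g_j=g(\cdot/y_j)$ and $g_0=0$. By Proposition \ref{smooth}, for $x\geq2y_m$,
the indicator function of $]x,\infty[$ lies between two functions $g_j$ whose
$\lambda_t$-integrals differ by $O(v/m)$. Hence
\begin{equation}\label{grid}
\sup_{x\geq2y_m}|\overline\mu_t(x)-\overline\lambda_t(x)|
\leq\max_j|\langle\mu_t-\lambda_t,g_j\rangle|+O(v/m).
\end{equation}
Fourier inversion for $\e^y(1-g(y))$ gives, with $\zeta=1+i\theta$,
$$g(y)=\int_\R k(\theta)(1-\e^{-\zeta y})\,d\theta,\qquad
k(\theta)=\frac{\e^{\zeta(1+h)}-\e^\zeta}{2\pi h\zeta^2}.$$
Here $\int|k|\lesssim\ell$ and $\int_{|\theta|>m^2}|k|\lesssim1/m$. For a
function $F$ of $z$, set $F[0]=0$ and
$$F[j]=\int_{|\theta|\leq m^2}k(\theta)F(\zeta/y_j)\,d\theta,
\qquad1\leq j\leq m.$$
For a finite signed measure $\beta$ on $[0,\infty[$, put
$\widehat\beta(z)=\int(1-\e^{-zy})\beta(dy)$. Then $\widehat\beta[j]$ is real,
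and since $0\leq g_1\leq\cdots\leq g_m\leq1$,
\begin{equation}\label{hat}
\widehat\beta[j]=\langle\beta,g_j\rangle+O(\|\beta\|/m),\qquad
\sum_{j=1}^m\big|\widehat\beta[j]-\widehat\beta[j-1]\big|\lesssim\|\beta\|.
\end{equation}
The arguments $\zeta/y_j$ that occur here, and the sums of two of them, belong
to
$$\Z=\bigcup_{j=1}^m\Z_j,\qquad
\Z_j=\{z:\Re z\geq1/y_j,\ |z|\leq4m^2/y_j\}.$$
This set is stable under $z\mapsto|z|$. For $z\in\Z$ and $s\leq t$, we have by
(\ref{v})
\begin{equation}\label{ustar}
u_s(|z|)\geq u_t(1/y_1)\gtrsim v/m\gtrsim\ve^{-9/10}.
\end{equation}

\medskip
\noindent{\it Linearization.} Put $\eta=\ve^{4/5}$ and
$$\tau=\inf\{s>0:|X_s(z)-u_s(z)|>\eta\,u_s(|z|)\hbox{ for some }z\in\Z\}.$$
Write $J_s(z)=-\Delta X_s(z)$. Let $M(z)$ be the compensated sum of
$H_s(z)J_s(z)$ over the small mergers at times $s\leq t\wedge\tau$, and let
$$L(z)=\int_{[0,t]\times]r_0,1]}r\,u_s(z)H_s(z)\,\widetilde{\cal N}(ds,dr).$$

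\begin{lemma}\label{linear}
We have $\P'[\tau\leq t]\lesssim\ve^{10}$. For $z\in\Z$ and $p\geq2$, the
variable
$$R(z)={\bf1}_{\{\tau>t\}}\big(X_t(z)-u_t(z)+L(z)+M(z)\big)$$
satisfies $\E'[|R(z)|^p]^{1/p}\lesssim\ve^{3/2}v$.
\end{lemma}

\begin{lemma}\label{chain}
We have $\E'[\max_j|M[j]|]\lesssim\rho v$.
\end{lemma}

We take these lemmas for granted for the moment, and turn to $L$. We have
$u_sH_s=\widehat\alpha_s$, where
$\alpha_s=\int\lambda_s(dx)(\kappa_s*\delta_x-\kappa_s)$ has norm $O(v)$ by
Proposition \ref{smooth}. Hence $L=\widehat\alpha$, where
$\alpha=\int r\alpha_s\,d\widetilde{\cal N}$ and $\|\alpha\|\lesssim\ve v$. We
claim that
\begin{equation}\label{alpha}
\E\Big[\sup_x|\overline\alpha(x)|\Big]\lesssim\rho v.
\end{equation}
Subtracting an independent copy, we bound the left-hand side by
$\E\sup_x|\sum_i\sigma_ir_i\overline\alpha_{s_i}(x)|$, where the $(s_i,r_i)$
are the large atoms of a Poisson measure with intensity $2\,ds\,\nu(dr)$ and
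the $\sigma_i$ are independent symmetric signs. Given the atoms, we can write
$r_i\overline\alpha_{s_i}(x)$ as the mean of $a_i{\bf1}_{\{Y_i>x\}}$, for
independent pairs $(a_i,Y_i)$ with $|a_i|=r_i\|\alpha_{s_i}\|$. Apply Jensen's
inequality, rank the $Y_i$, and use Doob's inequality for the signs. This gives
the bound $O(v)\,\E(\sum r_i^2)^{1/2}$. Separating $r_i\leq\rho$ from
$r_i>\rho$, we get (\ref{alpha}) from (\ref{rho}).

Since $y_m$ is arbitrary, Lemma \ref{linear} gives
$\P'[X_t(q)>2v]\lesssim\ve^{10}$ for all large $q$, and so
$\P'[N_t>2v]\lesssim\ve^{10}$. On $\{\tau>t,\,N_t\leq2v\}$, by (\ref{hat}), the
right-hand side of (\ref{grid}) is at most
$$O(v/m)+\sup_x|\overline\alpha(x)|+\max_j|M[j]|+\max_j|R[j]|.$$
Lemma \ref{linear} with $p=10$ gives
$\E'\max_j|R[j]|\lesssim m^{1/10}\ell\,\ve^{3/2}v\lesssim\ve^{11/10}v$. Using
Lemma \ref{chain} and letting $y_m\to0$, we arrive at
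$$\E'[D_t\wedge1]\lesssim\ve^{11/10}+\rho+v^{-1}\sup_x|\overline\alpha(x)|.$$
The theorem follows from (\ref{eps}) and (\ref{alpha}). \QED

\noindent{\bf Proof of Lemma \ref{linear}:} We work under $\P'$, so large
mergers occur at fixed times, with fixed values of $r$. Fix $z\in\Z$, drop it
from the notation, and write $u_s^*=u_s(|z|)$. All processes are stopped at
$t\wedge\tau$.

There is no difficulty near time $0$. The increasing process $\sum_ix_i(s)^2$
tends to $0$ with $s$, since its mean is the probability that $1$ and $2$ have
merged. Thus $X_s(z)\to z$ uniformly on $\Z$, and $\tau>0$. By (\ref{add}),
$|J_s|$ is at most $|z|^2$ times the jump of this increasing process, so that
$\sum_s|J_s|\leq|z|^2$.

For $s\leq t\wedge\tau$, Lemma \ref{complex} gives $|X_{s-}|\asymp u_s^*$, and
Lemma \ref{merger} applies with $A\lesssim u_s^*$. By (\ref{ustar}),
$\E_r|J/u_s^*|^p\lesssim r^2\ve^{9(p-2)/10}$ for $r\leq\ve$. Therefore
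\begin{equation}\label{mom}
\hbox{the compensator of }\sum_s|J_s/u_s^*|^p\hbox{ is }O(\ve^{9p/10})
\hbox{ for every }p\geq2.
\end{equation}
Moreover, the sum of the $J_s$ over small mergers is compensated at rate
\begin{equation}\label{drift}
\Psi(X_s)-\int_{]r_0,1]}\psi(rX_s)\,\nu(dr)+O\big(\Lambda([0,r_0])u_s^*\big).
\end{equation}
Introduce
$$W_s=\sum_{a\leq s}\frac{\phi(u_a^*)}{\Psi(X_{a-})}J_a-\int_0^s\phi(u_a^*)\,da,
\qquad Q_s=\sum_{a\leq s}|J_a/u_a^*|^2.$$
The coefficient of $J_a$ in $W$ is $O(1/u_a^*)$. By (\ref{drift}) and the
bounds $|\psi(w)|\leq2|w|$ and $\E_r|J|\leq2rA$, the compensator of $W$ has
total variation $O(\ve)$. Rosenthal's inequality and (\ref{mom}) then give, for
every $p\geq2$,
\begin{equation}\label{WQ}
\E'\Big[\sup_s|W_s|^p\Big]^{1/p}\lesssim\ve^{9/10},\qquad
\E'[Q_t^p]^{1/p}\lesssim\ve^{9/5}.
\end{equation}

Let $s\leq t\wedge\tau$, and suppose that $|J_a|\leq2\eta u_a^*$ for all
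$a\leq s$. Then $|X_s-u_s|\leq3\eta u_s^*$. By Lemma \ref{complex},
$|G''(w)|\lesssim1/(|w|\Psi(|w|))$. Using Taylor's formula at each jump, and
$G(u_s)=G(z)+s$, we get
$$G(X_s)-G(u_s)=\int_0^s\frac{dW_a}{\phi(u_a^*)}
+O\Big(\frac{Q_s}{\phi(u_s^*)}\Big).$$
Expanding the left-hand side as well, we obtain
\begin{equation}\label{key}
X_s-u_s=-\Psi(u_s)\int_0^s\frac{dW_a}{\phi(u_a^*)}
+O\big((\eta^2+Q_s)u_s^*\big).
\end{equation}
As $1/\phi(u_a^*)$ increases with $a$, integration by parts shows that the
first term on the right is $O(u_s^*\sup_a|W_a|)$.

In each $\Z_j$, take a net of mesh $\ve/y_j$ containing $1/y_j$. This requires
$O(m^5\ve^{-2})$ points in all. By (\ref{WQ}) with $p$ large, outside an event
of probability $O(\ve^{10})$ we have $\sup|W|+Q_t^{1/2}\leq\ve^{17/20}$ at all
these points. Then (\ref{key}) applies at $s=t\wedge\tau$, and gives
$|X_s-u_s|\lesssim\ve^{17/20}u_s^*$ on the nets. On the convex set $\Z_j$,
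$$|X_s'(z)|+|u_s'(z)|\leq y_j\big(X_s(1/y_j)+u_s(1/y_j)\big)
\lesssim y_ju_s(1/y_j),$$
so the estimate extends to all of $\Z$. If $\ve_0$ is small enough, this rules
out $\tau\leq t$, which proves the first assertion.

On $\{\tau>t\}$, formula (\ref{key}) holds with $s=t$ for every $z\in\Z$, and
its error term is $O(\ve^{8/5}v)$ in $L^p$. Set $K_s=\Psi(u_t)/\Psi(X_{s-})$.
By Lemma \ref{complex},
$$|K_s|\lesssim u_t^*/u_s^*\leq1\wedge(v/u_s^*),\qquad
|K_s-H_s|\lesssim\eta v/u_s^*.$$
By (\ref{drift}), $\Psi(u_t)\int_0^tdW_a/\phi(u_a^*)$ is equal to
$$M^K+\sum_{\rm large}K_sJ_s-\int_0^tds\int_{]r_0,1]}K_s\psi(rX_s)\,\nu(dr)
+O(\rho^2v),$$
where the sum is over the large atoms, and $M^K$ is defined like $M$ with $K$
in place of $H$. By (\ref{mom}), $M^K-M$ is $O(\eta\ve^{9/10}v)$ in $L^p$. By
the last bound of Lemma \ref{merger}, and since $\psi(w)=w+O(1)$, replacing
$K_sJ_s$ or $K_s\psi(rX_s)$ by $ru_sH_s$ on $\{s\leq\tau\}$ produces an error
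with $L^p$ norm
$$\lesssim1+(rv)^{1/2}+\eta rv\lesssim\ve^{1/2}rv,$$
because $rv\geq1/\ve$. The sum and the integral of these errors are
$O(\ve^{3/2}v)$, by the definition of $\ve$. What remains is $M+L$. \QED

\noindent{\bf Proof of Lemma \ref{chain}:} We compare the bracket of $M$ with a
deterministic one. Write $\E_r^s$ for the expectation when the sizes of the
merging blocks are the atoms of a Poisson measure with intensity $r\lambda_s$,
while $\E_r$ refers to the actual blocks at time $s$. We claim that, if
$s<t\wedge\tau$, $r\leq r_0$ and $z,z',z+z'\in\Z$,
\begin{equation}\label{cov}
\big|\E_r[J(z)J(z')]-\E_r^s[J(z)J(z')]\big|
\lesssim\eta\,r^2u_s(|z|)\,u_s(|z'|).
\end{equation}
In the proof of (\ref{cov}), primes indicate quantities attached to $z'$. Write
$u=u_s(|z|)$ and $f(y)=1-\e^{-zy}$, and assume that $u'\leq u$.

First replace the Bernoulli multiplicities of the blocks by Poisson
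multiplicities with mean $r$, one block at a time. By (\ref{add}), raising the
multiplicity of block $i$ from $0$ to $n$ changes the mean of $JJ'$ by
$O(n^2(r|f_i|u'+r|f_i'|u+|f_if_i'|))$. The difference between the Bernoulli and
Poisson laws, weighted by $n^2$, has norm $O(r^2)$. So the total error is
$O(r^2(ruu'+u))$, which is admissible by (\ref{ustar}).

Next, let the Poisson intensity be $r(\lambda_s+a(\mu_s-\lambda_s))$, with
$0\leq a\leq1$. By (\ref{add}), the derivative of the mean of $JJ'$ with
respect to $a$ is
$$r\langle\mu_s-\lambda_s,f\rangle\,\E[UJ']
+r\langle\mu_s-\lambda_s,f'\rangle\,\E[U'J]
+r\langle\mu_s-\lambda_s,ff'\rangle\,\E[UU'].$$
The three expectations are $O(ru')$, $O(ru)$ and $O(ru')$. Since $s<\tau$ and
$ff'=f+f'-(1-\e^{-(z+z')y})$, the three integrals are $O(\eta u)$,
$O(\eta u')$ and $O(\eta u)$. This proves (\ref{cov}).

If the merging blocks have sizes $b_1,b_2,\ldots$, then $H_sJ=\widehat\beta$,
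where
$$\beta=\kappa_s*\Big(\sum_i(\delta_{b_i}-\delta_0)
-\delta_{b_1+b_2+\cdots}+\delta_0\Big).$$
This measure vanishes when there is only one block. Adding a block of size $y$
to blocks of total size $b$ adds
$\kappa_s*(\delta_y-\delta_0)*(\delta_0-\delta_b)$ to $\beta$. As in
(\ref{pairs}), we get
$\|\beta\|^2\leq4\sum_{i\neq j}\omega_s(b_i)\omega_s(b_j)$. By Proposition
\ref{smooth}, $\E_r^s\|\beta\|^2\lesssim r^2v^2$. In view of (\ref{rho}) and
(\ref{hat}), the numbers
$$w_l=\frac1m+\frac1{(\rho v)^2}\int_0^tds\int_{[0,r_0]}\frac{\Lambda(dr)}{r^2}\,
\E_r^s\Big[\|\beta\|\,\big|\widehat\beta[l]-\widehat\beta[l-1]\big|\Big]$$
therefore satisfy $w_1+\cdots+w_m\lesssim1$.

Fix $0\leq i<j\leq m$, and set $w=w_{i+1}+\cdots+w_j$. The variable $M[j]-M[i]$
is the terminal value of a real martingale with jumps
$\widehat\beta[j]-\widehat\beta[i]$. Expand the square of a jump as a double
integral, and use (\ref{cov}) and (\ref{H}). Replacing $\E_r$ by $\E_r^s$ then
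changes the bracket by $O(\ell^2\eta\rho^2v^2)$, so the bracket is
$O((w+\ell^2\eta)\rho^2v^2)$. By Lemma \ref{merger}, (\ref{H}) and Minkowski's
inequality, the expected sum of the $p$-th powers of the absolute jumps is
$$\lesssim\ell^p\rho^2(v^2+r_0^{p-2}v^p)\lesssim\ell^p\,\ve^{(p-2)/20}(\rho v)^p.$$
With $p=100$, since $1/m\leq w\lesssim1$, Rosenthal's inequality gives
$$\E'\big|M[j]-M[i]\big|^p\lesssim(\rho v)^p\,(w_{i+1}+\cdots+w_j)^2.$$
We conclude with a classical maximal inequality (\cite{Bi}, Theorem 10.2): If
$S_0=0$ and $\E|S_j-S_i|^p\leq(w_{i+1}+\cdots+w_j)^2$ for all $i<j\leq m$, then
$\P[\max_j|S_j|\geq x]\lesssim x^{-p}(w_1+\cdots+w_m)^2$ for all $x>0$. \QED

\subsection{Optimality}

\begin{theorem}\label{lower}
Suppose that {\rm(E)} holds and that, for some $K\geq1$,
$\phi(v(t/2))\leq K\phi(v(t))$ for all small $t$. Then
$$\liminf_{t\to0}\frac{\E[D_t]}{\rho(t)}\gtrsim K^{-3}.$$
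\end{theorem}

The hypothesis holds if $\Psi$ is regularly varying with index
$\gamma\in]1,2]$, since then $t\phi(v(t))\to1/(\gamma-1)$. In that case $\rho$
is regularly varying with index $1/\gamma$. It also holds if
$\Psi(q)\sim q(\log q)^b$ with $b>1$, and $\E[D_t]$ then has exact order
$t(\log1/t)^b$.

\proof We keep the preceding notation. By (\ref{ut}), we can choose a
deterministic $q$ so large that, for $t/2\leq s\leq t$,
\begin{equation}\label{q}
u_s(q)H_s(q)=\frac{\Psi(u_t(q))}{\phi(u_s(q))}\geq\frac v{2K},\qquad
u_s(q)\geq\frac{19}{20}\,v(s).
\end{equation}
Since $m\leq\rho^{-11/10}+1$, we may also take $y_m=1/q$. Write $L=L(q)$ and
$M=M(q)$. Integration by parts gives $|X_t(q)-u_t(q)|\leq vD_t$. We have
$|L|\lesssim\ve v$, and $\E'[M^4]\lesssim(\rho v)^4$ by Lemma \ref{merger} and
Rosenthal's inequality. Thus Lemma \ref{linear} yields
$$v\,\E[D_t]\geq\E\big[|L+M|\,;\,\ve\leq\ve_0\big]-O\big(v\,\E[\ve^{3/2}]\big).$$
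As $t\to0$, we have $\rho/t=\phi(1/\rho)\to\infty$. Hence (\ref{eps}) and the
Cauchy--Schwarz inequality give $\E[\ve^{3/2}]+\E[\ve^2]=o(\rho)$. Moreover $L$
is $\cal G$-measurable and $\E'[M]=0$, so that
$$\E'|L+M|\geq\max\Big(|L|,\frac12\E'|M|\Big).$$
At least half of the integral in (\ref{rho}) comes from $[0,r_0]$ or from
$]r_0,1]$, and we treat the two cases in turn.

In the first case, $t\Lambda([0,r_0])\gtrsim\rho^2$. Let $t/2\leq s\leq t$. By
(\ref{q}), at least half of the mass of $\lambda_s$ is carried by
$\{y:1-\e^{-qy}\geq9/10\}$. If $n\geq2$ merging blocks have their sizes in this
set, then $J\geq n/3$. Hence $\E_r^s[J^2]\gtrsim r^2u_s(q)^2$. By (\ref{cov}),
the same holds for $\E_r[J^2]$ when $s<\tau$ and $r\leq r_0$, provided $\ve_0$
is small enough. It follows from (\ref{q}) that $\E'[M^2]\gtrsim(\rho v/K)^2$,
and then
$$\E'|M|\geq\E'[M^2]^{3/2}\,\E'[M^4]^{-1/2}\gtrsim K^{-3}\rho v.$$

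In the second case, let $S$ be the sum of the squares of the atoms of a Poisson
measure with intensity $t\nu$ on $]r_0,1]$. Symmetrization, Khinchin's
inequality and (\ref{q}) give $\E|L|\gtrsim K^{-1}v\,\E[S^{1/2}]$. For
$a\leq\rho^{-2}$, we have $t\int(1-\e^{-ar^2})\nu(dr)\lesssim1$ by
(\ref{rho}). Therefore
\begin{align*}
\E[S^{1/2}]\asymp\int_0^\infty\frac{1-\E[\e^{-aS}]}{a^{3/2}}\,da
&\gtrsim t\int_{]r_0,1]}\nu(dr)\int_0^{\rho^{-2}}\frac{1-\e^{-ar^2}}{a^{3/2}}\,da\\
&\asymp\frac t\rho\int_{]r_0,1]}\Big(1\wedge\frac\rho r\Big)\Lambda(dr)
\gtrsim\rho.
\end{align*}
Since $\E[|L|\,;\,\ve>\ve_0]\lesssim v\,\E[\ve^2]=o(\rho v)$, the lower bound
holds in this case too. \QED

\end{document}
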